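# Multiplayer Colonel Blotto Games with Asymmetric Budgets: Exact Equivalence with General Lotto

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the multiplayer Colonel Blotto game with asymmetric budgets and player-specific values. Its standard relaxation, the General Lotto game, imposes budgets only in expectation and is usually justified as an approximation for many battlefields. We prove that the relaxation is exact. Once every battlefield is small, in an explicit sense, the marginals of the Nash equilibria of the Blotto game are precisely the Nash equilibria of the Lotto game. This holds for any number of players and any tie-breaking rule, and it implies that exact Blotto equilibria exist. For common values, we construct an equilibrium whenever no battlefield holds more than a $\rho/20$ fraction of the total value, where $\rho$ is the poorest player's share of the total budget. We then derive a proportionality law for equilibrium payoffs. Finally, an example shows that the quadratic dependence on $\rho$ in our equivalence theorem is optimal.

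## 1 Introduction

In the Colonel Blotto game (CB game), which goes back to Borel [1921], each player divides a budget among several battlefields, and each battlefield goes to its highest bidder. A mixed strategy must respect the budget in every realization. This ties the battlefields together and makes the game hard to solve.

The General Lotto game (GL game) bounds only expected spending. Myerson [1993] adopted it in order to analyze elections with more than two candidates. Liu et al. [2024] proved that it has an equilibrium for any number of players, with arbitrary budgets and values, and characterized its equilibria on one battlefield.

What do such results say about the CB game itself? Can a GL equilibrium be played under hard budgets? Does the CB game have other equilibria, which the relaxation misses? To our knowledge, the first question has been answered only for two players or for symmetric players. The second is open even for two players once their values differ. There are three obstacles.

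1. With two players, every GL marginal is a uniform distribution with a possible atom at zero, and known coupling theorems apply. With three or more, a poorer player typically bids on $\{0\}\cup[h,L]$ with $h>0$. Such gaps can make a coupling impossible.
2. Outside two-player constant-sum games, equilibria are not interchangeable. Constructing one says nothing about the others.
3. A CB best response solves a nonconvex knapsack problem. Its Lagrangian relaxation has a duality gap, which standard arguments bound by the value of one battlefield. An exact statement requires this gap to vanish.

### 1.1 Our Contribution

Let $n$ be the number of players and $\rho$ the smallest share of the total budget. Let $\eta$ be the relative size of the largest battlefield, and let $\kappa\ge1$ bound the disagreement between the players' values. Section 2 gives precise definitions.

- **Equivalence.** If $n\kappa^6\eta\le c\rho^2$ for an absolute constant $c>0$, the CB and GL games have exactly the same equilibrium marginals and payoffs (Theorem 1). In particular, for fixed budgets and values in a fixed range $[1,\kappa]$, the two games are equivalent for all sufficiently large numbers of battlefields.
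- **Existence under a mild condition.** For common values and arbitrary budgets, $\eta\le\rho/20$ guarantees an exact CB equilibrium with GL marginals (Theorem 2). The constant $20$ cannot be lowered below $1$.
- **Consequences and limits.** In the range of Theorem 1, we classify the equilibrium marginals of two-player games with player-specific values. For common values, we show that all players except the richest earn the same payoff per unit of budget in every equilibrium. We also show that $\rho^2$ cannot be replaced by a lower power of $\rho$.

Our value of $c$ is very small, and we have not tried to optimize it. The couplings in Theorem 1 come from a separation argument, not from an algorithm.

### 1.2 Related Work

For two players, Gross and Wagner [1950] and Roberson [2006] solved the CB game with identical battlefields. Kovenock and Roberson [2021] characterized the two-player GL game with general values. Perchet et al. [2024] determined when its equilibria can be coupled into CB equilibria, using the theory of joint mixability [Wang and Wang, 2016]. Vu et al. [2019] obtained approximate two-player equilibria whose error shrinks as the number of battlefields grows.

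Bichler and Ghosh [2026a] gave an exact sampler for the two-player couplings, and an approximation scheme for two players with common values. They also point out that the hypotheses of the general existence theorems cited in this literature can fail. Bichler and Ghosh [2026b] study the complexity of the discrete game.

The closest multiplayer result is due to Boix-Adserà et al. [2021]. They construct symmetric equilibria for equal budgets and common values in two cases: when the battlefields split into $n$ groups of equal value, and when $n=3$ and $\eta\le1/3$. Jayanti [2021] extends the first construction to measure spaces and characterizes the symmetric fair equilibria on a continuum of battlefields. We know of no earlier exact construction for three or more players that covers unequal budgets.

## 2 Preliminaries

There are $n\ge2$ players and $m$ battlefields. Player $i$ has budget $B_i>0$ and values battlefield $j$ at $v_{ij}>0$. Put $B=\sum_iB_i$ and $\rho=\min_iB_i/B$. Rescaling one player's values does not affect best responses, so we may assume
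$$\omega_j\le v_{ij}\le\kappa\omega_j,\qquad \sum_j\omega_j=1,$$
for some $\kappa\ge1$ and positive weights $\omega_j$. Put $\eta=\max_j\omega_j$. *Common values* means $\kappa=1$, and we then write $v_j=\omega_j$. If the original values all lie in $[1,\kappa]$, we may take $\eta=1/m$.

The players independently draw bid vectors $X_i\in\mathbb R_{\ge0}^m$. We write $F_{ij}$ for the c.d.f. of $X_{ij}$ and $\mu_{ij}$ for its mean. A *tie-breaking rule* is a Borel map that assigns to every bid matrix and every $j$ a probability vector $(\sigma_{ij})_i$ supported on the highest bidders on $j$. With $P_{ij}=\mathbb E\sigma_{ij}$, player $i$ earns $U_i=\sum_jv_{ij}P_{ij}$.

- In the **CB game**, $\sum_jX_{ij}\le B_i$ almost surely, and the tie-breaking rule is arbitrary.
- In the **GL game**, a strategy is a tuple $(F_{ij})_j$ with $\sum_j\mu_{ij}\le B_i$, and ties are broken uniformly.

Fix a strategy profile of either game. Let $H_{ij}=\prod_{k\ne i}F_{kj}$, and define
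$$\varphi_i(s)=\sup\Big\{\sum_jv_{ij}\,\mathbb EH_{ij}(Y_j):\ Y_j\ge0,\ \sum_j\mathbb EY_j\le s\Big\}.$$
This is the best payoff of a GL player who has budget $s$ and wins all ties. It is concave and nondecreasing in $s$, hence continuous on $(0,\infty)$. Let $a_i\ge0$ be a supergradient of $\varphi_i$ at $B_i$.

For $a\ge0$, put $b_{ij}(a)=\sup_{x\ge0}(v_{ij}H_{ij}(x)-ax)\ge0$, and write $b_{ij}=b_{ij}(a_i)$. Since $\sup_s(\varphi_i(s)-as)=\sum_jb_{ij}(a)$, we have
$$\varphi_i(B_i)=a_iB_i+\sum_jb_{ij}=\min_{a\ge0}\Big(aB_i+\sum_jb_{ij}(a)\Big).\tag{1}$$

The *gap* of player $i$ is $\gamma_i=\varphi_i(B_i)-U_i$. To split it among the battlefields, define
$$r_{ij}(x)=b_{ij}+a_ix-v_{ij}H_{ij}(x),\qquad e_{ij}=b_{ij}+a_i\mu_{ij}-v_{ij}P_{ij}.$$
Then $r_{ij}(x)\ge\max(0,a_ix-v_{ij})$ and $e_{ij}\ge\mathbb Er_{ij}(X_{ij})$. Moreover,
$$\gamma_i=\sum_je_{ij}+a_i\Big(B_i-\sum_j\mu_{ij}\Big).\tag{2}$$

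Our first two lemmas give the standard Shapley–Folkman bound on the gap [Aubin and Ekeland, 1976]. Bichler and Ghosh [2026b] use the same rounding in the discrete game.

**Lemma 1.** *Let $Y_j$ take values in $D_j\subseteq\mathbb R$, and let $f_j$ be Borel functions such that $Y_j$ and $f_j(Y_j)$ are integrable. There are random variables $Y_j'\in D_j$, all constant except possibly one that takes two values, with $\sum_j\mathbb EY'_j=\sum_j\mathbb EY_j$ and $\sum_j\mathbb Ef_j(Y'_j)\ge\sum_j\mathbb Ef_j(Y_j)$.*

**Lemma 2.**
1. *In either game, no strategy earns player $i$ more than $\varphi_i(B_i)$. A GL profile is a Nash equilibrium if and only if every $\gamma_i$ is zero.*
2. *In a Nash equilibrium of the CB game, $U_i\ge\sum_jv_{ij}H_{ij}(x_j)$ whenever $x\ge0$ and $\sum_jx_j<B_i$. Moreover, $\gamma_i\le\kappa\eta$, and $a_iX_{ij}\le2\kappa\eta$ almost surely.*

The next lemma says that every player's budget has substantial marginal value.

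**Lemma 3.** *If $n\kappa^2\eta\le\rho/80$ and $\gamma_i\le\kappa\eta$ for all $i$, then $a_iB_i\ge\rho/(3200\kappa^2)$ for all $i$.*

## 3 Equivalence of the Colonel Blotto and General Lotto Games

**Theorem 1.** *Suppose that*
$$n\kappa^6\eta\le10^{-18}\rho^2.\tag{3}$$
*Then the following hold for every tie-breaking rule.*
1. *Every Nash equilibrium of the GL game is the profile of marginals of a Nash equilibrium of the CB game.*
2. *The marginals of every Nash equilibrium of the CB game form a Nash equilibrium of the GL game, with the same payoffs.*
3. *The CB game has a Nash equilibrium.*

The proof has four steps.

- Show that on a battlefield with small total regret, a player has a set of nearly optimal bids whose measure is comparable to her spending there.
- Show that the sum of enough such sets contains a long interval.
- Use this interval to meet the budget exactly, at a cost that is a small fraction of the total gap.
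- Conclude that the total gap is at most a tenth of itself. The same balancing step yields the couplings by duality.

We begin with one battlefield, viewed as an all-pay auction with prizes $w_k>0$. Let $X_1,\dots,X_n\ge0$ be independent integrable bids. Let $(\sigma_k)_k$ be a random probability vector supported on the highest bidders. Put
$$H_k(x)=\Pr\big[\max_{l\ne k}X_l\le x\big],\qquad \beta_k=\max_{x\ge0}\big(w_kH_k(x)-x\big),$$
$$d_k(x)=\beta_k+x-w_kH_k(x),\qquad \varepsilon=\sum_k\big(\beta_k+\mathbb EX_k-w_k\mathbb E\sigma_k\big).$$
Thus $\varepsilon$ is the total regret. Fix a player $i$, and let $\mu=\mathbb EX_i$. Her *spending measure* is $\nu(dx)=x\Pr[X_i\in dx]$, which has total mass $\mu$. We write $|A|$ for Lebesgue measure.

**Lemma 4.**
1. *Let $\mu>0$, $\ell\ge\max(w_i,\mu)$ and $\tau>0$, with $22\ell\varepsilon/\mu\le\tau\le\mu/128$. Then $A=\{d_i\le3\tau\}$ is a compact subset of $[0,2\ell]$ with $|A|\ge\mu/16$. Also, $\mathbb E|X_i-\mu|\ge\mu/516$.*
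2. *If $\varepsilon=0$, then almost surely the highest bid is unique and $X_i\le w_i$. Also, $\nu(A)\le8|A|$ for every Borel set $A$.*

Intuitively, a bid of player $i$ is nearly optimal only if opponents often bid just below it. If she concentrated her spending there, those opponents would gain by jumping over her.

The next lemma is a continuous relative of a theorem of Lev [2010]. Its proof reduces modulo a diameter, as in Ruzsa [1991].

**Lemma 5.** *Let $A_j\subset\mathbb R$ be finitely many nonempty compact sets of diameter at most $\Lambda$. If $\sum_j|A_j|\ge130\Lambda$, then the sumset $\sum_jA_j$ contains a closed interval of length $2\Lambda$.*

We also need Lagrangian maximizers that nearly exhaust the budget.

**Lemma 6.** *Let $f_j$ be bounded and upper semicontinuous on compact intervals $D_j\subseteq[0,\Lambda]$. Suppose that $a$ is a local minimizer of $\Theta(a)=aS+\sum_j\max_{x\in D_j}(f_j(x)-ax)$. Then there are maximizers $c_j$ of $f_j(x)-ax$ with $|\sum_jc_j-S|\le\Lambda$.*

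The following balancing lemma drives both directions of Theorem 1.

**Lemma 7.** *Let $S,\Lambda,W,G>0$ satisfy*
$$W\ge S,\qquad \delta:=\frac{\Lambda W}{S^2}\le10^{-10},\qquad G\le\frac{S^2}{2\cdot10^5\,W}.$$
*For each $j$, let $D_j\subseteq[0,\Lambda]$ be an interval and $X_j\in D_j$ a random variable with mean $\mu_j$. Let $d_j:D_j\to[0,\infty)$ be a bounded Borel function with a zero $c_j$. Let $\ell_j>0$ and $\varepsilon_j\ge0$, and assume the following.*

- *(a) $|\sum_j\mu_j-S|\le\Lambda$ and $|\sum_jc_j-S|\le\Lambda$.*
- *(b) $\max(c_j,\mu_j)\le\ell_j$ and $\mathbb Ed_j(X_j)\le\varepsilon_j$, with $\sum_j\ell_j\le W$ and $\sum_j\varepsilon_j\le G$.*
- *(c) Whenever $\mu_j>0$ and $\tau>0$ satisfy $22\ell_j\varepsilon_j/\mu_j\le\tau\le\mu_j/128$, we have $\mathbb E|X_j-\mu_j|\ge\mu_j/516$, and $d_j\le3\tau$ on a compact set $A_j\subseteq D_j\cap[0,2\ell_j]$ with $|A_j|\ge\mu_j/16$.*

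*Then for every $s\in[S-\Lambda,S]$ there are $x_j\in D_j$ with $\sum_jx_j=s$ and $\sum_jd_j(x_j)\le10^9\delta G$.*

Theorem 1 is deduced from these lemmas in Appendix B.

**Remark on the proof approach.** Lemma 2 shows only that a CB equilibrium is an approximate GL equilibrium. Passing to the limit $\eta\to0$ would give nothing exact for a finite game. What matters is that the tolerance $\tau$ in Lemma 4 is *linear* in the regret $\varepsilon$. This turns Lemma 7 into a contraction, which forces the gap to be zero.

## 4 Nash Equilibrium with Common Values

Condition (3) controls all equilibria at once. A single equilibrium exists under a far weaker condition.

**Theorem 2.** *Suppose that values are common and $\eta\le\rho/20$. Then, for every tie-breaking rule, the CB game has a Nash equilibrium whose marginals form a Nash equilibrium of the GL game.*

The idea is to choose a GL equilibrium in which each player fights enough *duels*, that is, battlefields with only two active players. The duels then absorb the marginals that have gaps.

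We first parametrize the all-pay equilibria of Baye et al. [1996]. Fix $q\in(0,1]$ and a *leader* $i^*$. Choose numbers $p_k\in[0,1]$ for $k\ne i^*$, at least one of them zero. For $x\in[0,1]$, let $\Psi(x)\in[0,1]$ solve
$$\prod_{k\ne i^*}\max(\Psi(x),p_k)=1-q+qx.$$
Set $F_{i^*}(0)=0$ and
$$F_k(x)=\max(\Psi(x),p_k)\quad(k\ne i^*),\qquad F_{i^*}(x)=\frac{x\Psi(x)}{1-q+qx}\quad(x>0).\tag{4}$$

**Lemma 8.** *The functions in (4) are c.d.f.s on $[0,1]$, and their means $m_k$ are continuous in $(p,q)$. Under independent bids:*
1. *The highest bid is almost surely unique.*
2. *On $[0,1]$ we have $H_{i^*}(x)=1-q+qx$. For $k\ne i^*$ we have $H_k(x)\le x$, with equality at almost every bid of player $k$.*
3. *We have $m_{i^*}\le1/2$ and $m_k\le q/2$ for $k\ne i^*$. Also, $\sum_km_k\ge1/2$, and this sum equals $1$ if $q=1$.*

Call a distribution *flat* if it has the form $(1-q)\delta_0+q\,\mathrm{Unif}[0,L]$. The next lemma uses the wrap-around rule from scheduling [McNaughton, 1959] and a fixed-point argument.

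**Lemma 9.** *Under the hypotheses of Theorem 2, there are $\Lambda>0$ and a GL equilibrium in which ties have probability zero, all budgets are spent, all bids lie in $[0,\Lambda]$, and each player's flat marginals have means summing to at least $7\Lambda/2$.*

Distributions are *jointly mixable* if some coupling of them has a constant sum.

**Lemma 10.** *Finitely many distributions on $[0,\Lambda]$ are jointly mixable whenever the flat ones among them have means summing to at least $7\Lambda/2$.*

The remaining distributions in Lemma 10 are arbitrary. Its first step comes from Perchet et al. [2024]. Bichler and Ghosh [2026a] use a related conditioning step to couple four flat distributions.

## 5 Consequences and Limits of the Equivalence

Theorem 1 transfers every statement about GL equilibrium marginals to all CB equilibria. For example, consider common values under (3). Scale a single-battlefield equilibrium of Liu et al. [2024] by $v_j$ on each battlefield $j$. By (1), the result is a GL equilibrium, so it can be played under hard budgets.

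For two players, the transfer gives a complete classification.

**Corollary 1.** *If $n=2$ and (3) holds, the equilibrium marginals of the CB game are exactly the GL equilibria of Kovenock and Roberson [2021]. There are at most $3m+3$ such profiles.*

*Proof.* Kovenock and Roberson identify the GL equilibria with the solutions of one scalar equation. That equation has at most $3m+3$ solutions [Perchet et al., 2024, Proposition 1]. Now apply Theorem 1. ∎

We next use three facts from Baye et al. [1996]. In every equilibrium of an all-pay auction with prizes $w_1\ge w_2\ge\dots\ge w_n$:

- Player 1 has net payoff $w_1-w_2$, and all others have net payoff zero.
- Players with $w_k<w_2$ bid zero. The support of every player who does not always bid zero has upper endpoint $w_2$.
- If $w_1>w_2$, the support of player 1 is $[0,w_2]$.

**Corollary 2.** *Suppose that values are common, (3) holds, and $B_1\ge\dots\ge B_n$. Every Nash equilibrium of the CB game satisfies*
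$$\frac{U_1}{B_1}\ge\frac{U_2}{B_2}=\dots=\frac{U_n}{B_n}.$$
*If $B_1=B_2$, then $U_i=B_i/B$ for all $i$.*

*Proof.* By Theorem 1 and Lemma 3, all gaps vanish and $t_i=1/a_i$ is finite. By (2), every budget is spent, and battlefield $j$ is in all-pay equilibrium for the prizes $t_iv_j$. Let $t$ be the second largest of the $t_i$. Every player bids somewhere, so $t_i\ge t$ for all $i$.

If all $t_i$ equal $t$, then $U_i=B_i/t$ for all $i$. The payoffs sum to one, so $t=B$.

Otherwise exactly one player $h$ has $t_h>t$. For $k\ne h$ and $0<x<tv_j$,
$$H_{hj}(x)=\frac{x+(t_h-t)v_j}{t_hv_j}>\frac{x}{tv_j}\ge H_{kj}(x).$$
Hence $F_{kj}(x)>F_{hj}(x)$, so $B_h>B_k$. Thus $h=1$ and $B_1>B_2$. Finally, $U_k=B_k/t$ for $k\ge2$, and $U_1=(B_1+t_1-t)/t_1\ge B_1/t$ because $B_1\le t$. ∎

The same facts show that Theorem 2 is optimal up to its constant. Take $m$ identical battlefields and any GL equilibrium. Its multipliers $a_i$ are positive [Liu et al., 2024, Lemma 1], and every battlefield has the same second-highest prize $L$. Expected spending on each battlefield is at most $L$, so $L\ge B/m$. The poorest player makes bids arbitrarily close to $L$. Hard budgets therefore require $\rho B\ge B/m$, that is, $\eta\le\rho$.

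The full equivalence needs more than this linear condition.

**Example.** For an integer $k\ge1$, take $m=6k^2$ identical battlefields and put $\rho=(k-\frac12)/m$. Give three players the budgets $\frac{1-\rho}2$, $\frac{1-\rho}2$ and $\rho$. On each battlefield, use (4) scaled by $1/m$, with
$$q=1,\qquad i^*=1,\qquad p_2=0,\qquad p_3=p=(1-3\rho)^{1/3}.$$
Then $\Psi(x)=\sqrt x$ on $[p^2,1]$, so $m_3=(1-p^3)/3=\rho$. Also $m_1=m_2=(1-\rho)/2$. By Lemma 8 and (1), this is a GL equilibrium.

A CB strategy with player 3's marginals must spend exactly $\rho$ almost surely. Her positive bids lie in $[(1-3\rho)/m,\,1/m]$. Fewer than $k$ of them sum to less than $\rho$. Since $3\rho k<1/2$, any $k$ of them sum to more than $\rho$. So no such strategy exists.

Here $\eta\le24\rho^2$, and $\rho\to0$ as $k\to\infty$. The exponent $2$ in (3) is therefore optimal, already for three players with common values. For $k\ge21$, Theorem 2 still gives a CB equilibrium, with different marginals.

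## 6 Conclusion

When battlefields are small, the GL game describes exactly the equilibrium marginals and payoffs of the CB game. This holds for any number of players, asymmetric budgets and player-specific values. For common values, one equilibrium can be constructed under a condition that is optimal for GL marginals up to a factor of 20. We have not determined the best dependence of (3) on $n$ and $\kappa$, and our results do not cover games with large battlefields.

## A Proofs for Section 2

### A.1 Proof of Lemma 1

The mean of $(Y_j,f_j(Y_j))$ lies in the convex hull of the graph of $f_j$. We may therefore assume that each $Y_j$ has finite support.

Now maximize $\sum_j\mathbb Ef_j(Y_j')$ over distributions on these supports, keeping $\sum_j\mathbb EY_j'$ fixed. This linear program has one equality constraint for each $j$, and one more. An optimal vertex has at most that many positive variables, and each $j$ needs at least one. ∎

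### A.2 Proof of Lemma 2

*Part 1.* A bid $x$ on battlefield $j$ wins an expected share of at most $H_{ij}(x)$. This gives the upper bound, so zero gaps imply equilibrium.

Conversely, let $(Y_j)$ be feasible for $\varphi_i(s)$, where $s<B_i$. The bids $Y_j+(B_i-s)/m$ are affordable and earn at least $\sum_jv_{ij}\mathbb EH_{ij}(Y_j)$. Hence a GL equilibrium has $U_i\ge\varphi_i(s)$. Let $s\uparrow B_i$.

*Part 2.* The same perturbation proves the first claim. Next, apply Lemma 1 to a feasible $(Y_j)$ for $\varphi_i(s)$, with $f_j=v_{ij}H_{ij}$. Replace the two-valued variable by its smaller value. This loses at most $\kappa\eta$ and leaves a deterministic vector with sum at most $s$. So $U_i\ge\varphi_i(s)-\kappa\eta$ for every $s<B_i$, and $\gamma_i\le\kappa\eta$.

Almost every realization $x$ of $X_i$ earns $U_i$. For such $x$, equation (1) gives
$$U_i\le\sum_jv_{ij}H_{ij}(x_j)\le\varphi_i(B_i)-\sum_jr_{ij}(x_j).$$
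Thus $a_ix_j\le v_{ij}+r_{ij}(x_j)\le v_{ij}+\gamma_i\le2\kappa\eta$. ∎

### A.3 Proof of Lemma 3

By (2), $\sum_je_{ij}\le\kappa\eta$ for every $i$. Put $M_j=\sum_k\mu_{kj}$. Markov's inequality gives $H_{ij}(4M_j)\ge3/4$, so
$$v_{ij}P_{ij}\ge b_{ij}-e_{ij}\ge\tfrac34v_{ij}-4a_iM_j-e_{ij}.$$
Multiply by $\omega_j/v_{ij}\le1$ and sum over $j$:
$$\sum_j\omega_jP_{ij}\ge\tfrac34-4a_iB-\kappa\eta.$$
If $a_i<1/(20B)$, the right side exceeds $1/2$. The left sides sum to one over $i$, so at most one player has $a_i<1/(20B)$. Every other player has $a_iB_i\ge\rho/20$.

Suppose that there is an exceptional player, say player 1. Put $x_j=40\kappa B\omega_j$. For $k\ne1$ and $x>x_j$, we have $r_{kj}(x)\ge a_kx_j-v_{kj}\ge\kappa\omega_j$. Hence $\Pr[X_{kj}>x_j]\le e_{kj}/\omega_j$. Combining this with $v_{1j}P_{1j}\ge v_{1j}H_{1j}(x_j)-a_1x_j-e_{1j}$ gives
$$\omega_j(1-P_{1j})\le a_1x_j+\sum_ke_{kj}.$$
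It follows that
$$\sum_{k\ne1}U_k\le\kappa\sum_j\omega_j(1-P_{1j})\le40\kappa^2Ba_1+n\kappa^2\eta.$$

On the other hand, (1) gives $U_k\ge B_k/(20B)-\kappa\eta$ for $k\ne1$. Therefore
$$\frac{B-B_1}{20B}\le40\kappa^2Ba_1+2n\kappa^2\eta\le40\kappa^2Ba_1+\frac{B-B_1}{40B}.$$
We conclude that $a_1B_1\ge B_1(B-B_1)/(1600\kappa^2B^2)\ge\rho/(3200\kappa^2)$. ∎

## B Proofs for Section 3

### B.1 Proof of Lemma 4

Let $M=\max_{k\ne i}X_k$, and let
$$Z=\sum_kw_k\big(\mathbf 1\{X_k\text{ is a highest bid}\}-\sigma_k\big)\ge0.$$
Then $\varepsilon=\sum_k\mathbb Ed_k(X_k)+\mathbb EZ$. Note that $x\le w_k+d_k(x)$ for all $x\ge0$.

If the highest bid is tied, then $Z\ge w_k$ for the tied bidder $k$ with the smallest prize. Hence $X_i\mathbf 1\{X_i=M\}\le Z+\sum_kd_k(X_k)$, and
$$\mathbb E\big[X_i\mathbf 1\{X_i=M\}\big]\le\varepsilon.\tag{5}$$

**Step 1: most spending is on good bids.** Fix $\ell\ge w_i$ and $0<\tau\le\ell$. Define
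$$\Gamma=\{x\ge0:\ d_i(x)\le\tau,\ \ w_i\Pr[M=x]\le\tau\}.$$
If $d_i(x)>\tau$, then $x\le w_i+d_i(x)\le2\ell d_i(x)/\tau$. Such points have $\nu$-measure at most $2\ell\varepsilon/\tau$. By (5), the points that violate the second condition have $\nu$-measure at most $\ell\varepsilon/\tau$. So $\nu(\Gamma^c)\le3\ell\varepsilon/\tau$.

**Step 2: good spending is spread out.** For integers $r\ge0$, let $C_r=[r\tau,(r+1)\tau)$ and $\nu_r=\nu(\Gamma\cap C_r)$. For $r\le2$ we have $\nu_r\le3\tau$.

Let $r\ge3$ and $x\in\Gamma\cap C_r$. Put $z=(r+1)\tau$ and $p=\Pr[x\le X_i<z]$. We have
$$w_i\Pr[M<x]\ge\beta_i+x-2\tau,\qquad w_i\Pr[M\le x-3\tau]\le\beta_i+x-3\tau.$$
Subtracting and applying the union bound gives
$$\sum_{k\ne i}\Pr[x-3\tau<X_k<x]\ge\tau/\ell.\tag{6}$$

Take $k\ne i$ and $y\in(x-3\tau,x)$. Then $z-y\le4\tau$. Also $H_k(z)\ge(1+p)H_k(y)$, because the c.d.f. of $X_i$ rises by at least $p$ between $y$ and $z$. Since $w_kH_k(y)\ge y-d_k(y)$, we obtain
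$$0\le d_k(z)\le d_k(y)+4\tau-p\,(y-d_k(y))\le2d_k(y)+8\tau-pz.$$
Thus $d_k(y)\ge(pz-8\tau)/2$. Define
$$E_r=\sum_{k\ne i}\mathbb E\big[d_k(X_k)\mathbf 1\{(r-3)\tau<X_k<(r+1)\tau\}\big].$$
Then (6) yields $pz\le8\tau+2\ell E_r/\tau$.

The supremum of $p$ over $x\in\Gamma\cap C_r$ is at least $\Pr[X_i\in\Gamma\cap C_r]$. Consequently
$$\nu_r\le8\tau+2\ell E_r/\tau.\tag{7}$$
Each point lies in at most four of the intervals that define the $E_r$, so $\sum_rE_r\le4\varepsilon$. Together with Step 1, this gives
$$\sum_r\min(\nu_r,8\tau)\ge\mu-11\ell\varepsilon/\tau.\tag{8}$$

**Step 3: part 1.** Here the right side of (8) is at least $\mu/2$. So at least $\mu/(16\tau)$ cells $C_r$ meet $\Gamma$. Since $d_i(x')\le d_i(x)+x'-x$ for $x'\ge x$, each such cell has $C_{r+1}\subseteq A$. Hence $|A|\ge\mu/16$. The set $A$ is closed because $d_i$ is lower semicontinuous, and $A\subseteq[0,w_i+3\tau]\subseteq[0,2\ell]$.

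The interval $[127\mu/128,\,129\mu/128]$ meets at most $\mu/(64\tau)+2$ cells. These contribute at most $\mu/8+16\tau\le\mu/4$ to (8). So $\nu$ has mass at least $\mu/4$ outside this interval, where $|x-\mu|\ge x/129$. This gives $\mathbb E|X_i-\mu|\ge\mu/516$.

**Step 4: part 2.** If $\varepsilon=0$, then $Z=0$ and $d_i(X_i)=0$ almost surely. This proves the first two claims. By Step 1 and (7), $\nu(C_r)\le8\tau$ for every $r$ and every small $\tau$. Letting $\tau\to0$ gives $\nu(A)\le8|A|$ for intervals, and hence for Borel sets. ∎

### B.2 Proof of Lemma 5

We use the theorem of Raikov [1939]: nonempty compact subsets $A,A'$ of a circle of circumference $\lambda$ satisfy $|A+A'|\ge\min(\lambda,|A|+|A'|)$.

Any set that we do not need can be replaced by one of its points. Group the sets of positive measure by diameter, into classes $(\ell/2,\ell]$ with $\ell=\Lambda,\Lambda/2,\Lambda/4,\dots$. The classes whose total measure $M$ is below $60\ell$ together have measure at most $120\Lambda$. The other classes therefore have measure at least $10\Lambda$. It suffices to show that the sum of each such class contains an interval of length $0.3M$.

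Fix such a class $A_1,\dots,A_r$, ordered by decreasing measure. Then $r\ge M/\ell\ge60$. Translate so that $\min A_h=0$ and $\max A_h=\lambda_h\in(\ell/2,\ell]$.

From the start of the list, take two consecutive blocks, each of total measure in $[2\ell,3\ell)$. Call them the *seeds*. By the ordering, they contain at most $6\ell r/M\le r/10$ sets in all. Split the remaining sets into two groups of at least $0.4r$ sets each, and pair each group with a seed.

Let $P$ be the sum of one seed, and let $\lambda\in(\ell/2,\ell]$. Reduction modulo $\lambda$ is at most two-to-one on each $A_h$, so it loses at most half of the measure. By Raikov's theorem and compactness, $P$ meets every residue class modulo $\lambda$.

Now let $P'\supseteq P$ be compact. In each residue class, the largest element of $P'$ plus $\lambda$ lies outside $P'$. Therefore $|P'+\{0,\lambda\}|\ge|P'|+\lambda$.

Add the sets $\{0,\lambda_h\}\subseteq A_h$ of the paired group, one at a time. Doing this for both seeds gives sets $T_1\subseteq[0,N_1]$ and $T_2\subseteq[0,N_2]$. Here each $N_u$ is the sum of the diameters in one seed and its group, so $N_u>r\ell/5$ and $N_1+N_2>r\ell/2$. The measure of $T_u$ is at least the sum of the diameters in its group. Hence the complements $[0,N_u]\setminus T_u$ have total measure at most $r\ell/10$.

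Let $r\ell/10<x<N_1+N_2-r\ell/10$. The intervals $[0,N_1]$ and $x-[0,N_2]$ overlap in length greater than $r\ell/10$. So $T_1$ meets $x-T_2$, that is, $x\in T_1+T_2$. These points $x$ form an interval of length greater than $0.3r\ell\ge0.3M$. ∎

### B.3 Proof of Lemma 6

Let $c_j(a')$ be maximizers for a multiplier $a'$ near $a$. Then
$$(a'-a)\Big(S-\sum_jc_j(a')\Big)\ge\Theta(a')-\Theta(a)\ge0.$$
By upper semicontinuity, limit points of these maximizers as $a'\to a$ are maximizers for $a$. Taking limits from the two sides gives one tuple of maximizers with sum at most $S$ and another with sum at least $S$. Pass from one to the other, one coordinate at a time. Each step changes the sum by at most $\Lambda$. ∎

### B.4 Proof of Lemma 7

Note that $\Lambda\le\delta S$. Put $\tau_0=1408\,WG/S^2\le1/128$.

**Step 1: select cheap coordinates.** Let $J_0$ consist of the indices with
$$\mu_j\ge\frac{S\ell_j}{8W}\qquad\text{and}\qquad\mu_j\ge\frac S8\sqrt{\frac{\ell_j\varepsilon_j}{WG}}.$$
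The indices that violate the first condition have total mean at most $S/8$. By Cauchy–Schwarz, so do those that violate the second. Hence $\sum_{J_0}\mu_j\ge S/2$.

For $j\in J_0$, the second condition says that $22\ell_j\varepsilon_j/\mu_j\le\tau_0\mu_j$. So (c) applies with $\tau=\tau_0\mu_j$.

Choose a minimal $J\subseteq J_0$ with $\sum_J\mu_j\ge2080\Lambda$. Then $\sum_J\mu_j\le2081\Lambda$ and $\sum_J|A_j|\ge130\Lambda$. By Lemma 5, $\sum_JA_j$ contains an interval $[z-\Lambda,z+\Lambda]$. Every choice of points $x_j\in A_j$ has cost
$$\sum_Jd_j(x_j)\le3\tau_0\cdot2081\Lambda\le10^7\delta G.\tag{9}$$

The three numbers $z$, $\sum_Jc_j$ and $\sum_J\mu_j$ lie in $[0,2\sum_J\ell_j]$. By the first condition defining $J_0$,
$$2\Lambda+2\sum_J\ell_j\le2\Lambda+\frac{16W}{S}\cdot2081\Lambda\le Q:=4\cdot10^4\,\delta S\le4\cdot10^{-6}S.$$

**Step 2: steer the other coordinates.** Define
$$y=s-z-\sum_{j\notin J}c_j,\qquad R_\pm=\sum_{j\notin J}\mathbb E(X_j-c_j)_\pm.$$
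By (a) and the preceding bound, $|y|\le Q$ and $|R_+-R_-|\le Q$.

For $j\in J_0$, we have $\mathbb E|X_j-c_j|\ge\frac12\mathbb E|X_j-\mu_j|\ge\mu_j/1032$. Hence $R_++R_-\ge(S/2-Q)/1032$. It follows that both $R_+$ and $R_-$ are at least $S/5000$.

Suppose that $y\ge0$. For $j\notin J$, let $Y_j=\max(X_j,c_j)$ with probability $y/R_+\le1$, and let $Y_j=c_j$ otherwise. If $y<0$, use $\min(X_j,c_j)$ with probability $|y|/R_-$ instead. In both cases,
$$\sum_{j\notin J}\mathbb EY_j=s-z,\qquad\sum_{j\notin J}\mathbb Ed_j(Y_j)\le\frac{5000\,Q}{S}\,G=2\cdot10^8\delta G.$$

**Step 3: round.** Apply Lemma 1 with $f_j=-d_j$, and replace the two-valued variable by its cheaper value. This gives points $x_j\in D_j$ for $j\notin J$. They cost at most $2\cdot10^8\delta G$, and their sum is within $\Lambda$ of $s-z$.

The remainder $s-\sum_{j\notin J}x_j$ lies in $[z-\Lambda,z+\Lambda]$. So it equals $\sum_Jx_j$ for some $x_j\in A_j$. Adding (9) completes the proof. ∎

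### B.5 Proof of Theorem 1

Fix a Nash equilibrium of either game. By Lemmas 2 and 3, $\gamma_i\le\kappa\eta$ and $a_iB_i\ge\rho/(3200\kappa^2)$ for all $i$. Define
$$w_{ij}=\frac{v_{ij}}{a_i},\qquad g_i=\frac{\gamma_i}{a_i},\qquad G=\sum_ig_i,\qquad\varepsilon_j=\sum_i\frac{e_{ij}}{a_i}.$$
Then $\varepsilon_j$ is the total regret of Lemma 4 on battlefield $j$, for the prizes $(w_{ij})_i$. By (2), $\sum_j\varepsilon_j\le G$.

When considering player $i$, we use the parameters
$$S=B_i,\qquad\Lambda=\frac{4\kappa\eta}{a_i},\qquad W=\frac{2\kappa}{a_i},\qquad\ell_j=\max(w_{ij},\mu_{ij}).$$
Since $a_iB_i\le\varphi_i(B_i)\le\kappa$, we have $S\le W$ and $\sum_j\ell_j\le W$. By (2), $|\sum_j\mu_{ij}-S|\le g_i\le\Lambda$. By (3),
$$\delta=\frac{8\kappa^2\eta}{(a_iB_i)^2}\le\frac{8\cdot3200^2\,\kappa^6\eta}{\rho^2}\le\frac{10^{-10}}n.$$

**Part 2.** Let the profile be a CB equilibrium, and suppose that $G>0$. We claim that every player satisfies
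$$g_i\le10^9\delta G.\tag{10}$$
If $G>S^2/(2\cdot10^5W)$, this is immediate, because $g_i\le\Lambda=\delta S^2/W$.

Otherwise, apply Lemma 7 with $D_j=[0,\Lambda]$, $X_j=X_{ij}$ and $d_j=r_{ij}/a_i$. We check its hypotheses.

- By Lemma 2, $X_{ij}\le\Lambda/2$ almost surely, so $2\ell_j\le\Lambda$.
- For $a\ge a_i/2$, every maximizer of $v_{ij}H_{ij}(x)-ax$ is at most $v_{ij}/a\le\Lambda$. By (1), Lemma 6 therefore applies at $a_i$. It gives zeros $c_j\le w_{ij}$ of $d_j$ that satisfy (a).
- Condition (b) holds because $\mathbb Ed_j(X_j)\le e_{ij}/a_i\le\varepsilon_j$.
- Condition (c) is part 1 of Lemma 4.

For $s\in[S-\Lambda,S)$, let $x$ be the resulting vector. Lemma 2 and (1) give
$$U_i\ge\sum_jv_{ij}H_{ij}(x_j)=\varphi_i(B_i)-a_i(B_i-s)-a_i\sum_jd_j(x_j).$$
Letting $s\uparrow B_i$ proves (10).

Summing (10) over the players gives $G\le G/10$, a contradiction. So $G=0$, and every $\varepsilon_j$ is zero. By Lemma 4, ties for the highest bid have probability zero. The same marginals therefore earn $U_i=\varphi_i(B_i)$ in the GL game. By Lemma 2, they form an equilibrium.

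**Part 1.** Let the profile be a GL equilibrium, so that $G=0$. Fix $i$. By (2), $\sum_j\mu_{ij}=S$. By Lemma 4, $X_{ij}$ lies in $D_j=[0,w_{ij}]$ and has no positive atom. Hence $\ell_j=w_{ij}$ and $0<S<\sum_jw_{ij}$. Let
$$K=\Big\{x\in\prod_jD_j:\ \sum_jx_j=S\Big\}.$$
We claim that some distribution on $K$ has marginals $(F_{ij})_j$. We argue by duality, as in Wang and Wang [2016].

The tuples of marginals of distributions on $K$ form a convex, weak\* compact set. If the claim fails, the separation theorem gives continuous functions $f_j$ with
$$\sum_j\mathbb Ef_j(X_{ij})>\max_{x\in K}\sum_jf_j(x_j).$$
Since $0<S<\sum_jw_{ij}$, the function $\Theta$ of Lemma 6 has a minimizer $a\in\mathbb R$. Put
$$d_j(x)=\max_{y\in D_j}\big(f_j(y)-ay\big)-\big(f_j(x)-ax\big),\qquad\varepsilon_j'=\mathbb Ed_j(X_{ij}).$$
The strict inequality above becomes
$$G':=\min_{x\in K}\sum_jd_j(x_j)>\sum_j\varepsilon'_j\ge0.$$
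Multiplying all $f_j$ by a small positive number, we may assume that $G'\le S^2/(2\cdot10^5W)$.

Apply Lemma 7 with $G'$ and $\varepsilon_j'$. Lemma 6 supplies the zeros $c_j$, and (a) and (b) hold. For (c), the bound on $\mathbb E|X_{ij}-\mu_{ij}|$ follows from Lemma 4 with $\varepsilon=0$. Take $A_j=\{d_j\le\tau\}$, and let $\nu_j$ be the spending measure of $X_{ij}$. Part 2 of Lemma 4 and Markov's inequality give
$$8|A_j|\ge\nu_j(A_j)\ge\mu_{ij}-\ell_j\varepsilon_j'/\tau\ge\mu_{ij}/2.$$
So (c) holds. Lemma 7 now gives $x\in K$ with $\sum_jd_j(x_j)\le10^9\delta G'<G'$. This contradiction proves the claim.

Let the players use these couplings independently. Each is a CB strategy. Ties for the highest bid have probability zero, so player $i$ earns $\varphi_i(B_i)$ under every tie-breaking rule. By Lemma 2, no deviation earns more.

**Part 3.** We use the theorem of Simon and Zame [1990]. It concerns games with compact metric strategy spaces and a bounded, upper hemicontinuous payoff correspondence with nonempty, convex, compact values. It states that some Borel selection of the correspondence has a mixed Nash equilibrium.

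Apply it to the correspondence that allows every division of each battlefield among its highest bidders. To make the selection record the shares, add $nm$ dummy players, each with one strategy, whose payoffs are the $\sigma_{ij}$. We obtain a CB equilibrium for some tie-breaking rule. Part 2 turns it into a GL equilibrium. Part 1 turns that into a CB equilibrium for the given rule. ∎

## C Proofs for Section 4

### C.1 Proof of Lemma 8

Some $p_k$ is zero, so $u\mapsto\prod_{k\ne i^*}\max(u,p_k)$ is a strictly increasing bijection of $[0,1]$. It is jointly continuous in $(u,p)$ and is at most $u$. Hence $\Psi$ is increasing in $x$, continuous in $(x,p,q)$, and satisfies $\Psi(x)\ge1-q+qx$.

The function $x/(1-q+qx)$ is nondecreasing, so (4) defines c.d.f.s. Their means are continuous by dominated convergence. No player has a positive atom, and the leader has no atom at zero. This proves part 1.

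The formula for $H_{i^*}$ holds by definition. For $k\ne i^*$, we have $H_k(0)=0$ and, for $x>0$,
$$H_k(x)=\frac{F_{i^*}(x)H_{i^*}(x)}{F_k(x)}=\frac{x\Psi(x)}{\max(\Psi(x),p_k)}\le x.$$
Equality holds where $\Psi(x)\ge p_k$, which covers almost all positive bids of player $k$. This proves part 2.

The bounds $F_{i^*}(x)\ge x$ and $F_k(x)\ge1-q+qx$ give the upper bounds on the means. The winning probabilities sum to one, so $\sum_{k\ne i^*}m_k+1-q+qm_{i^*}=1$. Equivalently,
$$\sum_km_k=1-(1-q)\int_0^1F_{i^*}(x)\,dx.$$
Since $(1-q)F_{i^*}(x)\le x$, part 3 follows. ∎

### C.2 Proof of Lemma 9

**Step 1: a family of profiles.** Tile the circle $\mathbb R/\mathbb Z$ by arcs $I_j$ of length $v_j$. Let $y$ be a probability vector on the players that is not a vertex of the simplex.

- If all $y_i\le1/2$, put $\lambda_i=2y_i$ and $q=1$.
- If $y_h>1/2$, call $h$ *dominant*. Put $\lambda_h=1$, put $\lambda_i=y_i/(1-y_h)$ for $i\ne h$, and put $q=(1-y_h)/y_h$.

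These numbers are continuous in $y$, with $\lambda_i\le1$ and $\sum_i\lambda_i=2$. Starting at $0$, lay arcs of lengths $\lambda_1,\dots,\lambda_n$ end to end, winding twice around the circle.

Let $z_{ij}$ be the fraction of $I_j$ covered by player $i$'s arc. Let $\bar z_j$ be the second largest of $z_{1j},\dots,z_{nj}$. It is positive, since $z_{ij}\le1$ and $\sum_iz_{ij}=2$. Set
$$p_{ij}=(1-z_{ij}/\bar z_j)_+.$$
At least two of these numbers vanish, including that of a dominant player.

On battlefield $j$, use (4) with these parameters. The leader is the dominant player if there is one, and otherwise any player with $p_{ij}=0$. When $q=1$, the distributions do not depend on this choice. Their means $m_{ij}$ are therefore continuous in $y$. A player with $z_{ij}=0$ has $p_{ij}=1$ and bids zero.

**Step 2: matching the budgets.** Put $s_i(y)=\sum_jv_jm_{ij}$. By Lemma 8, $\sum_is_i(y)\ge1/2$. Define $\Phi(y)=s(y)/\sum_is_i(y)$.

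As $y_h\to1$, we have $q\to0$, so $s_i(y)\le q/2\to0$ for $i\ne h$. Thus $\Phi$ extends continuously to the whole simplex, fixing the vertices. It maps each face into itself, because $y_i=0$ implies $s_i(y)=0$. Such a map is surjective, by a standard consequence of Brouwer's theorem.

Choose $y$ with $\Phi(y)=(B_i/B)_i$, and put $t=B/\sum_is_i(y)\le2B$. Scale the bids on battlefield $j$ by $tv_j$. Player $i$ then spends $B_i$ in expectation, and all bids are at most $\Lambda:=t\eta$.

By Lemma 8, ties have probability zero. A dominant player satisfies $v_jH_{ij}(x)\le(1-q)v_j+qx/t$, and every other player satisfies $v_jH_{ij}(x)\le x/t$. In both cases equality holds at almost all of the player's own bids. By (1), every gap is zero, so this is a GL equilibrium.

**Step 3: counting duels.** Suppose that the interior of $I_j$ contains no endpoint of a player's arc. Then exactly two players are active on $j$, and $\Psi(x)=1-q+qx$. Both marginals are flat, and the leader's is uniform. If $q=1$, both are uniform.

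First suppose that there is a dominant player and that $i$ is not dominant. The non-dominant arcs tile the circle once, and the dominant arc starts and ends at an endpoint of this tiling. So player $i$ is active on at most two battlefields that are not duels. Her expected spending on each is at most $\Lambda/2$. Since $B_i\ge20\eta B\ge10\Lambda$, she spends at least $9\Lambda$ on duels.

In all remaining cases, player $i$ bids uniformly on $[0,tv_j]$ in each of her duels. Every player $k$ is active on battlefields of total value at most $\lambda_k+2\eta$. Hence $B_k\le\frac t2(\lambda_k+2\eta)$, which gives $\lambda_k\ge\rho-2\eta$.

The endpoints inside player $i$'s arc are consecutive endpoints from the other winding. They are therefore at least $\rho-2\eta$ apart. It follows that her arc has a subarc of length at least $(\rho-2\eta)/2$ with no endpoint in its interior. The battlefields contained in this subarc are duels, of total value at least $\rho/2-3\eta\ge7\eta$. She spends at least $7t\eta/2=7\Lambda/2$ on them. ∎

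### C.3 Proof of Lemma 10

We use Theorem 3.2 of Wang and Wang [2016]. Consider distributions supported on intervals $[0,L_j]$, with means $\mu_j$, whose densities are all nonincreasing or all nondecreasing. They are jointly mixable if
$$\max_jL_j\le\sum_j\mu_j\le\sum_jL_j-\max_jL_j.\tag{11}$$

Write the flat distributions as $(1-q_j)\delta_0+q_j\mathrm{Unif}[0,L_j]$, with $L_j\le\Lambda$. Then $\sum_jq_jL_j\ge7\Lambda$. The vector $(q_j)$ is a convex combination of vertices of the polytope
$$\Big\{q'\in[0,1]^{J}:\ \sum_jq'_jL_j=\sum_jq_jL_j\Big\},$$
where $J$ indexes the flat distributions. Each vertex has at most one fractional coordinate, and all vertices give the same total mean. It suffices to treat one vertex. We may thus assume that some set $J'$ of the distributions is uniform, with $L:=\sum_{J'}L_j\ge6\Lambda$.

Consider two variables, each confined to an interval of length $\Lambda$. Couple them as an increasing and a decreasing function of one uniform variable. Their sum is again confined to an interval of length $\Lambda$, since its increments are differences of two numbers in $[0,\Lambda]$. By induction, the distributions outside $J'$ have a coupling whose sum $Y$ satisfies $|Y-\mathbb EY|\le\Lambda$.

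Put $\alpha=-6(Y-\mathbb EY)/L\in[-1,1]$. Conditionally on $Y$, give coordinate $j\in J'$ the density
$$\frac1{L_j}\Big(1+\alpha\Big(\frac{2x}{L_j}-1\Big)\Big),\qquad0\le x\le L_j.$$
Since $\mathbb E\alpha=0$, its unconditional distribution is uniform. The conditional densities are monotone in the same direction. Their means sum to
$$\frac L2+\frac{\alpha L}6=\frac L2-(Y-\mathbb EY)\in\Big[\frac L3,\frac{2L}3\Big].$$
So (11) holds, and they can be coupled to have exactly this sum.

The set of such couplings is compact and has a closed graph in $\alpha$, so we can choose one measurably. The sum of all coordinates is then the constant $L/2+\mathbb EY$. ∎

### C.4 Proof of Theorem 2

Take the GL equilibrium of Lemma 9. By Lemma 10, each player's marginals have a coupling with constant sum, and this sum equals her budget. These couplings are CB strategies. Ties have probability zero, so player $i$ earns $\varphi_i(B_i)$ under every tie-breaking rule. By Lemma 2, no deviation earns more. ∎
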